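\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\avg}[2]{\left\langle #1\right\rangle_{#2}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Universal Pairing of Zeros and Critical Points]{Universal Pairing of Zeros and Critical Points, at the Sharp Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
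We show that the pairing of zeros and critical points of a degree $N$ polynomial requires no regularity of the zero distribution and almost no randomness. Suppose that the zeros are independent with an arbitrary common law, or that $N-1$ of them are arbitrary and the last is slightly random. Then on average all but $O(N^{1-c\ep^2})$ of the zeros in the unit disk can be matched to distinct critical points within distance $N^{-1+\ep}$. A typical zero is matched within $N^{-1}\exp(O(\sqrt{\log N}))$. An example shows that both bounds are sharp up to the constants. They follow from a deterministic theorem on holomorphic functions, which also applies on Riemann surfaces. The main tool is a lower bound, of a kind known for harmonic measure, on the Cauchy transform of an arbitrary positive measure.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}
This article concerns the distance from the zeros of a polynomial of large degree $N$ to its critical points. Hanin \cite{H1,H2,H3} proved, for Gaussian ensembles and for independent zeros with a bounded density, that a zero typically has a critical point of its own at distance about $1/N$. His proofs work at points where a limiting electric field exists and does not vanish. We show that no hypothesis of this kind is needed, and we find the scale at which pairing holds in general. It is slightly larger than $1/N$.

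Zeros and critical points are always counted with multiplicity. A collection of zeros of $f$ is \emph{$r$-paired} if its members can be assigned distinct critical points of $f$ at distance at most $r$. Let $\cU_r(f)$ be the least number of zeros that must be removed from those in the closed unit disk for the rest to be $r$-paired.

\begin{Thm}\label{T:Random}
Let $p_N(z)=\prod_{j=1}^N(z-\xi_j)$ with $N\geq3$, and assume one of the following.
\begin{enumerate}
\item[(a)] The $\xi_j$ are independent with law $\mu$, an arbitrary probability measure on $\C$.
\item[(b)] For some $B\geq0$ we have $\E|\xi_1|\leq N^B$, and the conditional law of $\xi_1$ given $\xi_2,\dots,\xi_N$ has a density bounded by $N^B$.
\end{enumerate}
Then
\begin{equation}\label{E:Upper}
\E\,\cU_{e^L/N}(p_N)\leq KN\exp\left(-\frac{cL^2}{\log N}\right),\qquad 0\leq L\leq\log N,
\end{equation}
where $c>0$ is absolute and $K$ depends only on $\mu$ or on $B$.

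Conversely, there are a law $\mu$ on the closed unit disk and constants $c',C'>0$ with the following property. In case \textup{(a)}, for $N$ large and $0\leq L\leq c'\log N$,
\begin{equation}\label{E:Lower}
\E\,\#\{j: p_N\text{ has no critical point within }e^L/N\text{ of }\xi_j\}\geq c'N\exp\left(-\frac{C'L^2}{\log N}\right).
\end{equation}
\end{Thm}

The choice $L=\ep\log N$ leaves $O(N^{1-c\ep^2})$ zeros unpaired at distance $N^{-1+\ep}$. By dilation the unit disk may be replaced by any other. So for every law $\mu$, all but $o(N)$ of the $N$ zeros are $r_N$-paired with high probability, provided that
\[\frac{\log(Nr_N)}{\sqrt{\log N}}\longrightarrow\infty.\]
By \eqref{E:Lower}, this condition on $r_N$ cannot be weakened. Case (b) applies to any polynomial with zeros in the unit disk, once a single zero has been moved to a uniformly random point within $N^{-100}$ of its position.

The factor $\exp(\sqrt{\log N})$ disappears when the zeros have bounded energy. No randomness is needed then.

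\begin{Thm}\label{T:Energy}
For all $B,\ep>0$ there is $K$ with the following property. Let $p$ have degree $N\geq K$ and zeros $\xi_1,\dots,\xi_N$ in the closed unit disk, and suppose that
\[\sum_{i\neq j}\frac1{|\xi_i-\xi_j|}\leq BN^2.\]
Then $\cU_{K/N}(p)\leq\ep N$, and at most $\ep N$ zeros have a critical point within $1/(KN)$.
\end{Thm}

For $z^N-1$, which has no pairing at all, the sum is of order $N^2\log N$.

\subsection{Riemann Surfaces}
Let $\Sigma$ be a closed Riemann surface with a smooth conformal metric. Fix an open set $W\subset\Sigma$ and a compact set $F\subset W$. For a meromorphic function on $\Sigma$, define $\cU_r$ as above, with $F$ in place of the unit disk. As in \cite{H2}, we consider quotients $f_N=s_N/\sigma_N$ of holomorphic sections of a line bundle, here of degree $N$. The section $\sigma_N$ is fixed, and $s_N=\sum a_jS_j$, where the $S_j$ are any holomorphic sections and the $a_j$ are independent standard complex Gaussians.

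\begin{Thm}\label{T:Surface}
Suppose that $\sigma_N$ has no zeros in $W$, and that on $W$ the expected zero measure of $s_N$ is at least $N^{-B}$ times area, where $B\geq0$. Then \eqref{E:Upper} holds for $f_N$, with $K=K(\Sigma,W,F,B)$.
\end{Thm}

This covers the Hermitian Gaussian ensembles of \cite{H2}, whose zeros have density of order $N$ by \cite{Ze}. It also covers ensembles such as the Kac polynomials, whose zeros concentrate on a curve.

\section{Main Result}
Theorems \ref{T:Random} and \ref{T:Surface} come from a deterministic statement, which says that pairing can fail on a large scale in only one way. Write $D(x,r)$ for an open disk and $D_r=D(0,r)$. Fix parameters
\begin{equation}\label{E:Params}
N\geq3,\qquad 0<r\leq\tfrac12,\qquad \log N\leq A\leq Nr,\qquad \delta:=\frac{A}{Nr}.
\end{equation}

\begin{definition}\label{D:Shielded}
A zero $\xi$ of $f$ is \emph{shielded} if both of the following hold:
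\begin{enumerate}
\item[(i)] $D(\xi,2r)$ contains more than $A$ zeros of $f$;
\item[(ii)] $|f'/f|<e^{-A}$ on a subset of $D(\xi,r)$ of area greater than $\delta r^2$.
\end{enumerate}
\end{definition}

\begin{Thm}\label{T:Main}
Let $f\not\equiv0$ be holomorphic in $D_4$, with
\begin{equation}\label{E:Doubling}
\sup_{D_4}|f|\leq4^N\sup_{D_1}|f|.
\end{equation}
Then the unshielded zeros of $f$ in $\cl D_1$ are $r$-paired, apart from at most
\[CN\exp\left(-\frac{c\log^2(Nr/A)}{\log N}\right)\]
of them. The constants $C,c>0$ are absolute.
\end{Thm}

Every polynomial of degree $N$ satisfies \eqref{E:Doubling}, by the maximum principle for $p(z)/z^N$. Using only part (i) of the definition, we get a statement with no hypothesis on $p'/p$.

\begin{corollary}\label{C:Sparse}
Let $p$ be any polynomial of degree $N\geq3$, let $0<\ep\leq\frac14$, and put $r=N^{-1+\ep}$. Among the zeros $\xi\in\cl D_1$ for which $D(\xi,2r)$ contains at most $N^{\ep/2}$ zeros, all but $CN^{1-c\ep^2}$ are $r$-paired.
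\end{corollary}

Indeed, take $A=N^{\ep/2}$. If this is less than $\log N$, then $N^{\ep^2}$ is bounded and there is nothing to prove.

The main step towards Theorem \ref{T:Main} is an estimate for the Cauchy transform
\[G(z)=\int\frac{d\mu(y)}{z-y}\]
of an arbitrary positive measure. We write $\avg{h}{D}$ for the area average of $h$ over $D$.

\begin{Thm}\label{T:Field}
There are absolute constants $C,t_1>0$ such that every probability measure $\mu$ on $\cl D_1$ satisfies
\[\int\avg{|G|}{D(x,r)}^{-t}\,d\mu(x)\leq Cr^{-Ct^2},\qquad 0<r\leq1,\quad 0\leq t\leq t_1.\]
\end{Thm}

By Markov's inequality and the Borel--Cantelli lemma along $r=2^{-n}$, it follows that
\begin{equation}\label{E:NoVanishing}
\avg{|G|}{D(x,r)}\geq r^{o(1)}\quad\text{as }r\to0,\qquad\text{for $\mu$-almost every }x.
\end{equation}

\section{Discussion}

\subsection{Electrostatic Explanation}
We begin with a heuristic account. Put a unit charge at each zero of $p$. Then $p'/p$ is the conjugate of the electric field, and critical points are equilibria. If the other charges contribute a nearly constant amount $E$ to $p'/p$ near the zero $\xi$, there is an equilibrium close to $\xi-1/E$. Pairing at distance about $1/N$ therefore means that the $N-1$ forces on a typical charge do not nearly cancel.

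They cannot do so because the charges all have the same sign. For a smooth potential $U$ whose level curves have curvature $\kappa$,
\begin{equation}\label{E:Identity}
\dv\big(\nabla U\log|\nabla U|\big)=(1+\log|\nabla U|)\Delta U-\kappa|\nabla U|.
\end{equation}
If $\Delta U\geq0$, the sublevel sets of $U$ have no holes, so every closed level curve has total curvature $+2\pi$. Integrating \eqref{E:Identity} then bounds from below the mean of $\log|\nabla U|$ with respect to the charge. A local form of this argument holds at every scale. As one zooms in on a typical charge, the logarithm of the field strength behaves like a submartingale with bounded steps. After $\log N$ steps it is unlikely to have dropped by much more than $\sqrt{\log N}$.

With charges of both signs the conclusion fails. If $\wp$ is a Weierstrass function with simple zeros, then $\wp(nz)$ has degree $N=2n^2$ on the torus, and its zeros are at distance of order $N^{-1/2}$ from its critical points. This is why we stay away from poles.

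\subsection{Meaning of Shielding}
A strong field near a zero does not suffice when the zero is part of a Faraday cage. The field of $z^N-1$ is of order $N$ just outside the unit circle, but it is exponentially small inside, and all the critical points sit at the origin. Definition \ref{D:Shielded} describes this situation. It requires very precise cancellation, which a single random charge destroys.

The distance $A/N$ in Theorem \ref{T:Main} cannot be improved. Let $N$ be large and $\log N\leq A\leq N$. Within $A/(4N)$ of the unit circle the field of $z^N-1$ exceeds $e^{-A/2}$. Moving the zero at $1$ by at most $e^{-A}$ changes the field by $O(e^{-A})$ on $\{\operatorname{Re}z\leq\frac12\}$. So no zero in the left half-plane acquires a critical point within $A/(4N)$.

\subsection{Earlier Work on Pairing}
Pairing was predicted by Dennis and Hannay \cite{DH} and proved for Hermitian Gaussian ensembles in \cite{H1,H2}; see \cite{Fe} for recent work on the $SU(2)$ ensemble. Independent zeros were treated by Hanin \cite{H3}, O'Rourke and Williams \cite{OW1,OW2}, and Kabluchko and Seidel \cite{KS}. In particular, \cite{OW2} bounds the Wasserstein distance between zeros and critical points by $1/N$, up to logarithms. Inside the support of the law, these results assume regularity of the law and nondegeneracy of its Cauchy transform. Where they apply they give information that ours do not, such as the location of the partner of a prescribed zero.

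For arbitrary laws, the results we know of are macroscopic. Pemantle and Rivin \cite{PR} conjectured that the empirical measure of the critical points converges to $\mu$. Their partial result already uses the energy in Theorem \ref{T:Energy}. Kabluchko \cite{Ka} proved the conjecture, and we borrow from him the use of an anti-concentration inequality for $p_N'/p_N$. See \cite{AMP} for almost sure convergence, \cite{Zh} for derivatives of order $o(N)$, and \cite{To} for deterministic sequences. Byun, Lee and Reddy \cite{BLR} obtained macroscopic results for a polynomial multiplied by a random linear factor, and for Coulomb gases. Theorem \ref{T:Random} brings Kabluchko's theorem down to the smallest scale at which it holds for all laws.

Hanin \cite{H3} observed numerically that one extra zero makes $z^9-1$ pair, and that Kac polynomials pair. He also suggested extensions to Coulomb gases and to laws of finite logarithmic energy. The two observations fall under Theorems \ref{T:Random}(b) and \ref{T:Surface}. The Coulomb gas with quadratic potential at any inverse temperature $\beta>0$ satisfies (b). Indeed, the conditional density of one point is proportional to $|q(z)|^\beta e^{-\beta N|z|^2/2}$ with $q$ a polynomial, so it is $O(N)$ by the sub-mean value inequality. The law in \eqref{E:Lower} is an equilibrium measure, so finite logarithmic energy does not keep a typical zero within $O(1/N)$ of a critical point.

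Corollary \ref{C:Sparse} applies to characteristic polynomials of matrices $X/\sqrt N$, where $X$ has independent, identically distributed entries with mean $0$, variance $1$ and subexponential tails. By the local circular law \cite{Yi}, with high probability no disk of radius $N^{-1/2}$ centered in $\cl D_1$ contains more than $N^{\ep/2}$ eigenvalues.

\subsection{Harmonic Measure Versus Arbitrary Charge}
Suppose that $\mu$ is the harmonic measure of a simply connected domain with Riemann map $\Psi$. Theorem \ref{T:Field} then corresponds to the classical bound on the integral means of $|\Psi'|^t$ for small $t>0$ \cite[Chapter 8]{Po}. The scale $\exp(\sqrt{\log N})$ is that of Makarov's work \cite{Ma}, and our example for \eqref{E:Lower} is the standard lacunary one from that theory.

For multiply connected domains with Green function $g$, Carleson \cite{Ca} and Jones and Wolff \cite{JW} used a lower bound for $\int\log|\nabla g|\,d\mu$, which is the model for our use of \eqref{E:Identity}. In those works the potential is constant on the support of the charge. Here it is not, and we also need a bound at each prescribed scale.

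Theorem \ref{T:Field} contains the theorem of \cite{JW} that planar harmonic measure has dimension at most one. Indeed, $g$ extends to a nonnegative subharmonic function that vanishes $\mu$-almost everywhere. At a point $x$ where it vanishes, Jensen's formula gives
\[\avg{|G|}{D(x,r)}\leq\frac Cr\sup_{D(x,2r)}g\leq\frac Cr\int_0^{3r}\mu(D(x,s))\,\frac{ds}s.\]
So by \eqref{E:NoVanishing} the lower local dimension of $\mu$ is at most one almost everywhere.

\section{Outline}
In \S\ref{S:Notation} we define a quantity $M_r$ that measures the field at scale $r$. In \S\ref{S:Field} we show that $M_r$ is rarely small and prove Theorem \ref{T:Field}. In \S\ref{S:Matching} we turn this into a matching and prove Theorems \ref{T:Main} and \ref{T:Energy}. The random models and the example are treated in \S\ref{S:Random}. The appendix, \S\ref{S:Appendix}, contains the elementary kernel estimates.

\section{Notation}\label{S:Notation}
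The letters $C,c$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$. Constants called $K$ may depend on the data. Integrals over plane regions are with respect to area unless another measure is shown. We identify $\R^2$ with $\C$ and write $Z_f$ for the counting measure of the zeros of $f$.

Fix a smooth radial function $\varphi\geq0$ with compact support in $D_1$ and integral $1$, and put $\varphi_r=r^{-2}\varphi(\cdot/r)$. For a compactly supported probability measure $\mu$ with Cauchy transform $G_0=G$, let
\[U_r=\varphi_r*\log|\cdot|*\mu,\qquad G_r=\varphi_r*G.\]
Thus $\nabla U_r=\cl{G_r}$ and $\Delta U_r=2\dbar G_r=2\pi\,\varphi_r*\mu$. Define
\[\theta_r(x)=\int\frac{r^2\,d\mu(y)}{(r+|x-y|)^3},\qquad \w_r=r|\partial G_r|+\theta_r,\qquad M_r=|G_r|+\w_r.\]
At scale $r$, these measure the linear density of the charge, the oscillation of the field, and the size of the field. Note that $\int_\C\theta_r=\pi r$. Finally, let
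\[\ell_{x,r}(z)=G_r(x)+\partial G_r(x)(z-x).\]
The following properties are proved in \S\ref{S:Appendix}.

\begin{Lem}\label{L:Kernel}
\begin{enumerate}
\item[(i)] If $|z-x|\leq10r$ and $r/2\leq s\leq2r$, then $\theta_s(z)\asymp\theta_r(x)$, $\w_s(z)\asymp\w_r(x)$, $M_s(z)\asymp M_r(x)$, and
\[|G_s(z)-G_r(x)|+|M_s(z)-M_r(x)|\leq C\w_r(x).\]
\item[(ii)] If $0\leq s\leq r$, then $\avg{|G_s-\ell_{x,r}|}{D(x,10r)}\leq C\theta_r(x)$.
\item[(iii)] $M_r$ is Lipschitz, $M_r(x)\leq C\int(r+|x-y|)^{-1}d\mu(y)$, and almost everywhere
\[r|\dbar G_r|+r^2|\Delta G_r|\leq C\theta_r,\qquad r|\nabla G_r|+r|\nabla M_r|\leq C\w_r.\]
\item[(iv)] $M_r(y)\leq C(1+|x-y|/r)^{C_0}M_r(x)$ for all $x,y$, with $C_0$ absolute.
\end{enumerate}
\end{Lem}

\section{Proof of Theorem \ref{T:Field}}\label{S:Field}
In this section $\mu$ is a probability measure on $\cl D_1$, and
\[I(r):=\int M_r^{-t}\,d\mu.\]
This is finite because $M_r$ is continuous and positive. We prove the following form of Theorem \ref{T:Field}, which is the one used later.

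\begin{Prop}\label{P:Field}
There is an absolute $t_0\in(0,\frac12]$ such that for $0<r\leq1$ and $0\leq t\leq t_0$,
\begin{align}
\int\log M_r\,d\mu&\geq-C,\label{E:Mean}\\
I(r)&\leq Cr^{-Ct^2}.\label{E:Moment}
\end{align}
\end{Prop}

It rests on two lemmas, proved in \S\ref{S:Osc} and \S\ref{S:Curv}. The first bounds the total oscillation of the field at one scale.

\begin{Lem}\label{L:Osc}
If $t\geq0$ is smaller than an absolute constant, then
\[\int_\C M_r^{-1-t}\w_r^2\leq Cr\,I(r).\]
\end{Lem}

For the second, let $U$ be smooth and subharmonic on $\C$. Where $\nabla U\neq0$, put
\[\cK=\Delta U-\frac{D^2U(\nabla U,\nabla U)}{|\nabla U|^2}=\kappa|\nabla U|,\]
with $\kappa$ the curvature of the level curve, and put $\cK=0$ elsewhere. For a closed square $Q$, let $i_Q(s)$ be the number of components of $\{U\leq s\}$ contained in the interior of $Q$. Set
\[\cK(Q)=\int_Q\cK,\qquad P(Q)=2\pi\int_\R i_Q(s)\,ds.\]
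If $Q$ is cut into four equal squares $Q'$, then clearly
\begin{equation}\label{E:Super}
P(Q)\geq\sum_{Q'}P(Q')\geq0.
\end{equation}

\begin{Lem}\label{L:Curv}
For every square $Q$ and every constant vector $\lambda$,
\[|\cK(Q)-P(Q)|\leq C\int_{\partial Q}|\nabla U-\lambda|\,|dz|.\]
\end{Lem}

\begin{proof}[Proof of Proposition \ref{P:Field}]
Fix $0<\rho\leq1$ and write $U=U_\rho$, $V=\nabla U$, $M=M_\rho$, $\w=\w_\rho$. Thus $M=|V|+\w$. Let $Q_0=y+[-4,4]^2$, with $y$ uniformly distributed in $[-1,1]^2$. This square contains the support of $\Delta U$, and $M\leq C$ on $\partial Q_0$. By Lemma \ref{L:Curv} with $\lambda=0$,
\begin{equation}\label{E:Top}
|\cK(Q_0)-P(Q_0)|\leq C.
\end{equation}
For $0<\ep\leq1$ put $g_\ep=(|V|^2+\ep^2)^{1/2}$. Since $D^2U=0$ almost everywhere on $\{V=0\}$,
\begin{equation}\label{E:Limit}
V\cdot\nabla\log g_\ep=\frac{D^2U(V,V)}{g_\ep^2}\longrightarrow\Delta U-\cK\qquad(\ep\to0)
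\end{equation}
boundedly and almost everywhere on $Q_0$.

\smallskip
\noindent\emph{Step 1: the mean.} Apply the divergence theorem on $Q_0$ to $V\log g_\ep$, which is bounded by $C$ on $\partial Q_0$. Using $g_\ep\leq M+\ep$, \eqref{E:Limit} and \eqref{E:Top}, we get
\[\int\Delta U\log M\geq-C-2\pi+\cK(Q_0)\geq-C.\]
Since $\Delta U=2\pi\varphi_\rho*\mu$, Lemma \ref{L:Kernel}(i) gives \eqref{E:Mean}.

\smallskip
\noindent\emph{Step 2: a weighted identity.} Put $w=M^{-t}$, $\Lambda=\log(M/g_\ep)$ and $Y=w(1+t\Lambda)V$. Because $\nabla w=-tw\nabla\log M$,
\[\dv Y=w(1+t\Lambda)\Delta U-tw\,V\cdot\nabla\log g_\ep+t\Lambda\,V\cdot\nabla w.\]
We have $-\ep/M\leq\Lambda\leq\log(M/|V|)$, and hence $|\Lambda V|\leq\w+\ep$. In particular $|Y|\leq w(M+\ep)$, and $wM\leq C$ on $\partial Q_0$. Also $|\nabla w|\leq Ct\rho^{-1}M^{-1-t}\w$ by Lemma \ref{L:Kernel}(iii). Integrate over $Q_0$, let $\ep\to0$, and use Lemma \ref{L:Osc}. The result is
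\begin{equation}\label{E:Weighted}
(1-t)\int w\,\Delta U+t\int_{Q_0}w\cK\leq C+\frac{Ct^2}\rho\int_\C M^{-1-t}\w^2\leq C+Ct^2I(\rho).
\end{equation}
By Lemma \ref{L:Kernel}(i), the first term on the left is at least $cI(\rho)$.

\smallskip
\noindent\emph{Step 3: the curvature term.} Let $r_k=2^{-k}$ and take $\rho=r_n$ with $n\geq1$. We claim that the expectation over $y$ satisfies
\begin{equation}\label{E:CurvBound}
\E\int_{Q_0}w\cK\geq-C-Ct\sum_{k=1}^nI(r_k).
\end{equation}
Let $\cQ_k$ be the family of dyadic subsquares of $Q_0$ of side $8r_k$. For $Q\in\cQ_k$, let $x_Q$ be its center and $\widehat Q$ its parent, and put $w_Q=M_{r_k}(x_Q)^{-t}$. On $Q\in\cQ_n$ we have $|w-w_Q|\leq CtM^{-1-t}\w$ and $|\cK|\leq C\w/\rho$, by Lemma \ref{L:Kernel}. So by Lemma \ref{L:Osc}, the integral $\int_{Q_0}w\cK$ differs by at most $CtI(\rho)$ from
\begin{equation}\label{E:Telescope}
\sum_{Q\in\cQ_n}w_Q\cK(Q)=w_{Q_0}\cK(Q_0)+\sum_{k=1}^n\sum_{Q\in\cQ_k}(w_Q-w_{\widehat Q})\cK(Q).
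\end{equation}
If $\cK$ is replaced by $P$ on the right side, summation by parts turns that side into
\[\sum_{k=0}^{n-1}\sum_{Q\in\cQ_k}w_Q\Big(P(Q)-\sum_{\widehat{Q'}=Q}P(Q')\Big)+\sum_{Q\in\cQ_n}w_QP(Q),\]
which is nonnegative by \eqref{E:Super}. It remains to bound the error made in this replacement.

The error from $Q_0$ is at most $C$, by \eqref{E:Top} and because $M_1(y)\geq\theta_1(y)\geq c$. Fix $1\leq k\leq n$, and write $r=r_k$ and $h=M_r^{-1-t}\w_r$. By Lemma \ref{L:Kernel}(i), $|w_Q-w_{\widehat Q}|\leq Ct\,h(x_Q)$ for $Q\in\cQ_k$. So by Lemma \ref{L:Curv}, the error from $\cQ_k$ is at most
\[Ct\sum_{Q\in\cQ_k}h(x_Q)\int_\Gamma|G_\rho(x_Q+v)-G_r(x_Q)|\,|dv|,\qquad \Gamma=\partial[-4r,4r]^2.\]
The centers $x_Q$ are the translates by $y$ of a fixed $8r$-separated set. Hence the expected error is at most
\[\frac{Ct}{r^2}\int_\Gamma\left(\int_\C h(x)\,|G_\rho(x+v)-G_r(x)|\,d^2x\right)|dv|.\]
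To bound the inner integral, tile the plane by squares $T$ of side $r$, with centers $x_T$. For $x\in T$ and $v\in\Gamma$ we have $x+v\in D(x_T,10r)$, $h(x)\asymp h(x_T)$, and
\[|G_\rho(x+v)-G_r(x)|\leq|G_\rho-\ell_{x_T,r}|(x+v)+C\w_r(x_T).\]
By Lemma \ref{L:Kernel}(ii), the tile contributes at most $Cr^2h(x_T)\w_r(x_T)\leq C\int_Th\w_r$. The expected error from $\cQ_k$ is therefore at most $Ctr^{-1}\int_\C h\w_r$, which is at most $CtI(r)$ by Lemma \ref{L:Osc}. This proves \eqref{E:CurvBound}.

\smallskip
\noindent\emph{Step 4: iteration.} Taking expectations in \eqref{E:Weighted} and using \eqref{E:CurvBound} gives
\[I(r_n)\leq C+Ct^2\sum_{k=1}^nI(r_k),\qquad n\geq1.\]
If $Ct^2\leq\frac12$, the term $k=n$ can be moved to the left, and induction gives $I(r_n)\leq2C(1+2Ct^2)^{n-1}$. This is \eqref{E:Moment} for dyadic $r$. Lemma \ref{L:Kernel}(i) gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Field}]
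Put $a(x)=\avg{|G|}{D(x,r)}$. Lemma \ref{L:Kernel}(ii) gives
\[|G_r(x)|+r|\partial G_r(x)|\leq C\avg{|\ell_{x,r}|}{D(x,r)}\leq C\big(a(x)+\theta_r(x)\big).\]
Testing $\dbar G=\pi\mu$ against a cutoff function gives $\mu(D(x,r/2))\leq Cr\,a(x)$. Hence, on the support of $\mu$,
\[M_r\leq C(1+b)\,a,\qquad b(x):=\frac{r\theta_r(x)}{\mu(D(x,r/2))}.\]
Tile the plane by squares $T$ of side $r/4$. Since $T\subset D(x,r/2)$ for $x\in T$,
\[\int b\,d\mu\leq\sum_Tr\sup_T\theta_r\leq\frac Cr\int_\C\theta_r\leq C.\]
For $t\leq t_0/2$, the Cauchy--Schwarz inequality and \eqref{E:Moment} now give
\[\int a^{-t}d\mu\leq C\left(\int M_r^{-2t}d\mu\right)^{1/2}\left(\int(1+b)\,d\mu\right)^{1/2}\leq Cr^{-Ct^2}.\qedhere\]
\end{proof}

\subsection{Proof of Lemma \ref{L:Osc}}\label{S:Osc}
We drop the subscript $r$ and write $w=M^{-t}$ and $J=\int_\C w\,\w^2/M$. Assume $t\leq\frac12$ and $C_0t\leq\frac12$. As $z\to\infty$ we have $M\asymp|z|^{-1}$, while $\w$ and $|\nabla G|$ are $O(|z|^{-2})$. So $J<\infty$. By Lemma \ref{L:Kernel}(iv), $w(x)\leq C(1+|x-y|/r)^{1/2}w(y)$. Fubini's theorem then gives
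\begin{equation}\label{E:wtheta}
\int_\C w\theta\leq Cr\,I(r).
\end{equation}

Regard $G$ as a map of $\R^2$ with Jacobian matrix $DG$. The smaller singular value of $DG$ is $\sigma=\big||\partial G|-|\dbar G|\big|$. Put $g=(|G|^2+\ep^2)^{1/2}$ and $e=G/g$, so that $|e|\leq1$. Then $\nabla g=DG^Te$ and
\[\Delta g=e\cdot\Delta G+\frac{\|DG\|_{HS}^2-|DG^Te|^2}{g}\geq-|\Delta G|+\frac{\sigma^2}{M+\ep}.\]
Multiply by $w$ and integrate by parts over $D_R$. The boundary term is $O(R^{t-1})$. Letting $R\to\infty$ and then $\ep\to0$, and using Lemma \ref{L:Kernel}(iii), we get
\[\int_\C\frac{w\sigma^2}{M}\leq\int_\C w|\Delta G|+\int_\C|\nabla w|\,|\nabla G|\leq\frac C{r^2}\int_\C w\theta+\frac{Ct}{r^2}J.\]
By the same lemma $\w\leq r\sigma+C\theta$. Since $\theta\leq M$, this gives $\w^2/M\leq2r^2\sigma^2/M+C\theta$. Thus $J\leq C\int w\theta+CtJ$. For small $t$ the last term can be absorbed, and \eqref{E:wtheta} completes the proof. \qed

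\subsection{Proof of Lemma \ref{L:Curv}}\label{S:Curv}
Let $[a,b]=U(\partial Q)$, and let $\nu,\tau$ be the outer unit normal and the unit tangent of $\partial Q$. By the maximum principle $U\leq b$ on $Q$, so $i_Q(s)=0$ for $s\geq b$.

By Sard's theorem, for almost every $s<b$ the set $\{U=s\}$ is a smooth curve, possibly empty, that avoids the vertices of $Q$ and crosses $\partial Q$ transversally. For such $s$, the set $\{U\leq s\}\cap Q$ has finitely many components. By the maximum principle each is a topological disk. Let $e(s)$ be the number of those that meet $\partial Q$.

At a crossing point, the exterior angle of $\{U\leq s\}\cap Q$ is the angle $\angle(\nabla U,\nu)\in[0,\pi]$ between the two outer normals. Writing $v$ for the vertices of $Q$, the Gauss--Bonnet formula reads
\[\int_{\{U=s\}\cap Q}\kappa\,|dz|+\sum_{\{U=s\}\cap\partial Q}\angle(\nabla U,\nu)+\frac\pi2\#\{v:U(v)<s\}=2\pi\big(i_Q(s)+e(s)\big).\]
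We integrate over $s<b$ by the coarea formula, noting that $e(s)=0$ for $s<a$. This gives
\begin{equation}\label{E:GB}
\cK(Q)-P(Q)=2\pi\int_a^b(e(s)-1)\,ds+\mathcal B_1(U),
\end{equation}
where
\[\mathcal B_1(U)=2\pi(b-a)-\int_{\partial Q}\angle(\nabla U,\nu)\,|\nabla U\cdot\tau|\,|dz|-\frac\pi2\sum_v(b-U(v)).\]
For $a<s<b$, each component that meets $\partial Q$ contains an arc of $\partial Q$ between two crossing points. So $1\leq e(s)\leq\frac12\#(\{U=s\}\cap\partial Q)$, and
\[0\leq\int_a^b(e(s)-1)\,ds\leq\mathcal B_2(U):=\frac12\int_{\partial Q}|\nabla U\cdot\tau|\,|dz|-(b-a).\]

Now compare $U$ with the linear function $U_\lambda(z)=\lambda\cdot z$. We have $\mathcal B_2(U_\lambda)=0$ because $Q$ is convex. Then $\mathcal B_1(U_\lambda)=0$ by \eqref{E:GB}, since $\cK$ and $P$ vanish for $U_\lambda$. Put $d=\int_{\partial Q}|\nabla U-\lambda|\,|dz|$. On passing from $U_\lambda$ to $U$, the difference of the values at any two points of $\partial Q$ changes by at most $d$. Hence so do $b-a$ and $b-U(v)$.

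The function $X\mapsto\angle(X,\nu)|X\cdot\tau|$ equals $|X|\,|\alpha\sin\alpha|$, where $\alpha\in[-\pi,\pi]$ is the argument of $X$ measured from $\nu$. It is therefore Lipschitz on $\R^2$. Thus $|\mathcal B_1(U)|+\mathcal B_2(U)\leq Cd$, and \eqref{E:GB} gives the lemma. \qed

\section{Proof of Theorems \ref{T:Main} and \ref{T:Energy}}\label{S:Matching}
Both proofs take place in the following setting. The function $f$ is holomorphic and nonconstant in $D_2$, and there are a probability measure $\mu$ on $\cl D_3$ and a number $N'\in[N,CN]$ such that
\begin{equation}\label{E:Rep}
Z_f=N'\mu\quad\text{and}\quad f'/f=N'G\qquad\text{in }D_2.
\end{equation}
In Theorem \ref{T:Energy} we take $\mu=Z_p/N$. In Theorem \ref{T:Main}, where constant $f$ may be ignored, we use the next lemma.

\begin{Lem}\label{L:Rep}
If $f$ satisfies \eqref{E:Doubling}, then such $\mu$ and $N'$ exist.
\end{Lem}

Let $0<\rho\leq\frac14$. For $|x|<1+\rho$ we have $D(x,3\rho)\subset D_2$, and we define
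\[\cD(x)=\rho^2\,\varphi_\rho*(Z_f-Z_{f'})(x),\qquad m(x)=N\rho\,\theta_\rho(x).\]
Thus $\cD$ is the local shortage of critical points, and $m$ is a weighted count of zeros. By \eqref{E:Rep},
\begin{equation}\label{E:Count}
\cD(x)\leq CZ_f(D(x,3\rho))\leq Cm(x).
\end{equation}
The next two lemmas improve on \eqref{E:Count}. In both, $\xi\in\cl D_1$ is a zero of $f$ and $|x-\xi|<\rho$.

\begin{Lem}\label{L:Strong}
If $\theta_\rho(\xi)\leq\gamma M_\rho(\xi)$, then $\cD(x)\leq C\gamma^{1/8}m(x)$.
\end{Lem}

\begin{Lem}\label{L:Unshielded}
Assume \eqref{E:Params} and let $\rho=r/2$. If $\xi$ is unshielded, then $\cD(x)\leq C(A+\delta^{1/2}m(x))$.
\end{Lem}

A small shortage gives a matching.

\begin{Lem}\label{L:Hall}
Let $S$ be a collection of zeros in $\cl D_1$, and suppose that $\cD\leq\beta m$ on $\bigcup_{\xi\in S}D(\xi,\rho)$ for some $\beta\geq0$. Then all but at most $\pi\beta N$ members of $S$ are $2\rho$-paired.
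\end{Lem}

We first deduce the theorems and then prove the four lemmas.

\begin{proof}[Proof of Theorem \ref{T:Main}]
Put $\rho=r/2$ and $L=\log(1/\delta)$. Then $\rho\geq1/(2N)$ and $0\leq L\leq\log N$. After a dilation by $3$, \eqref{E:Moment} applies to $\mu$. So the number of zeros in $\cl D_1$ with $M_\rho(\xi)<\delta^{1/2}$ is at most
\[N'\delta^{t/2}\int M_\rho^{-t}d\mu\leq CN\exp\left(-\tfrac12tL+Ct^2\log N\right).\]
With $t$ a small constant multiple of $L/\log N$, this is at most $CN\exp(-cL^2/\log N)$.

Let $S$ consist of the unshielded zeros in $\cl D_1$ with $M_\rho(\xi)\geq\delta^{1/2}$. Take $\xi\in S$ and $|x-\xi|<\rho$. If $\theta_\rho(\xi)\leq\delta^{3/4}$, then Lemma \ref{L:Strong} with $\gamma=\delta^{1/4}$ gives $\cD(x)\leq C\delta^{1/32}m(x)$. Otherwise
\[m(x)\geq cNr\delta^{3/4}=cA\delta^{-1/4},\]
and Lemma \ref{L:Unshielded} gives $\cD(x)\leq C\delta^{1/4}m(x)$. By Lemma \ref{L:Hall}, all but $CNe^{-L/32}$ members of $S$ are $r$-paired. Since $L\geq L^2/\log N$, the theorem follows.
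\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Energy}]
The hypothesis implies
\[\iint\frac{d\mu(x)\,d\mu(y)}{N^{-1}+|x-y|}\leq B+1.\]
Let $\rho_k=2^k/N$ for $0\leq k<k_0$, where $k_0$ will be chosen in terms of $B$ and $\ep$, and assume $N\geq2^{k_0+2}$. Since $\sum_k\rho_k^2(\rho_k+d)^{-3}\leq C(N^{-1}+d)^{-1}$ for $d\geq0$, one of these scales $\rho$ satisfies
\[\int\theta_\rho\,d\mu\leq C(B+1)/k_0.\]
By Lemma \ref{L:Kernel}(iii), $\int M_\rho\,d\mu\leq C(B+1)$. With \eqref{E:Mean} this gives $\int\log^+(1/M_\rho)\,d\mu\leq C(B+1)$. So there is $\lambda=\lambda(B,\ep)>0$, independent of $k_0$, such that $M_\rho(\xi)\geq\lambda$ for all but $\ep N/3$ zeros.

Choose $\gamma=\gamma(\ep)$ so small that, by Lemmas \ref{L:Strong} and \ref{L:Hall}, all but $\ep N/3$ of the zeros with $\theta_\rho\leq\gamma M_\rho$ are $2\rho$-paired. Then choose $k_0$ so large that $\theta_\rho(\xi)\leq\gamma\lambda$ for all but $\ep N/3$ zeros. This gives $\cU_{2\rho}(p)\leq\ep N$, with $2\rho\leq2^{k_0}/N$.

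For the last assertion, put $s_i=\sum_{j\neq i}|\xi_i-\xi_j|^{-1}$. The zeros are simple, and if $0<|z-\xi_i|<1/(2s_i)$, then
\[\sum_{j\neq i}\frac1{|z-\xi_j|}\leq2s_i<\frac1{|z-\xi_i|}.\]
So $D(\xi_i,1/(2s_i))$ contains no critical point. Finally, $s_i\leq BN/\ep$ for all but $\ep N$ indices.
\end{proof}

\subsection{Proof of Lemma \ref{L:Rep}}
Normalize $f$ so that $\sup_{D_1}|f|=1$. Let $v$ be obtained from $\log|f|$ by replacing it with its least harmonic majorant on the annulus $2<|z|<\frac72$. Then $v$ is subharmonic in $D_4$ and $\log|f|\leq v\leq2N$. Its maximum on $|z|=\frac52$ is nonnegative. So Harnack's inequality for $2N-v$ gives $v\geq-CN$ on that circle.

Let $N'=C_1N$ and $v_1=N'\log(4|z|/11)$. If the absolute constant $C_1\geq1$ is large, then $v_1<v$ on $|z|=\frac52$ and $v_1>v$ on $|z|=3$. Consider the function equal to $v$ for $|z|\leq\frac52$, to $\max(v,v_1)$ for $\frac52\leq|z|\leq3$, and to $v_1$ for $|z|\geq3$. It is subharmonic on $\C$, and its Riesz measure is $N'\mu$ for a probability measure $\mu$ on $\cl D_3$. By Liouville's theorem it differs from $N'\log|\cdot|*\mu$ by a constant. It equals $\log|f|$ on $D_2$, which gives \eqref{E:Rep}. \qed

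\subsection{Proof of Lemmas \ref{L:Strong} and \ref{L:Unshielded}}
Both follow from a form of Rouch\'e's theorem that tolerates an exceptional set.

\begin{Lem}\label{L:Rouche}
Let $g\not\equiv0$ be meromorphic in $D_3$ with at most $k$ poles. Suppose that $\int_{D_3}\log^+|g|\leq a$ and that $\{z\in D_1:\log|g|<-a\}$ has area at most $\eta$. Then
\[\sum_{g(z)=\infty}\varphi(z)-\sum_{g(z)=0}\varphi(z)\leq C(a+k\sqrt\eta).\]
\end{Lem}

\begin{proof}
The left side is at most $Ck$, so we may assume $\eta\leq1$. Let $h=\sum\log|z-z_j|$, summed over the poles. Then $\|h\|_{L^2(D_3)}\leq Ck$, and $v=\log|g|+h$ is subharmonic. The sub-mean value inequality gives $v\leq C(a+k)$ on $D_2$. Since $\eta\leq1$, we have $v\geq-C(a+k)$ at some point of $D_1$.

By the Riesz representation formula and Harnack's inequality, these two bounds imply $\|v\|_{L^2(D_1)}\leq C(a+k)$. The same bound follows for $\log|g|$. Using the Cauchy--Schwarz inequality on the exceptional set, we get
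\[\int_{D_1}\big|\log|g|\big|\leq(1+\pi)a+C(a+k)\sqrt\eta.\]
By the Poincar\'e--Lelong formula, the quantity to be estimated is $-\frac1{2\pi}\int\Delta\varphi\,\log|g|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Strong}]
By \eqref{E:Count} we may assume that $\gamma$ is small. Lemma \ref{L:Kernel}(i) gives $\theta_\rho(x)\leq C\gamma M_\rho(x)$, and so $|G_\rho(x)|+\rho|\partial G_\rho(x)|\geq M_\rho(x)/2$. Write $\ell=\ell_{x,\rho}$ and $D=D(x,3\rho)$. Since $\ell$ is a complex affine function, $\avg{|\ell|^{-1}}{D}\leq C/M_\rho(x)$. By Lemma \ref{L:Kernel}(ii),
\[\avg{|G/\ell-1|^{1/2}}{D}\leq\avg{|G-\ell|}{D}^{1/2}\avg{|\ell|^{-1}}{D}^{1/2}\leq C\gamma^{1/2}.\]
Let $g(\zeta)=(G/\ell)(x+\rho\zeta)$. Then $\log^+|g|\leq|g-1|^{1/2}$, and $|g-1|\leq\gamma^{1/2}$ outside a set of area $C\gamma^{1/4}$. So Lemma \ref{L:Rouche} applies with
\[a=C\gamma^{1/2},\qquad\eta=C\gamma^{1/4},\qquad k=Z_f(D)+1.\]
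The divisor of poles minus zeros of $G/\ell$ is $Z_f-Z_{f'}+Z_\ell$, which is at least $Z_f-Z_{f'}$. Hence $\cD(x)\leq C\gamma^{1/8}k$. Finally $\xi\in D$, so $k\leq2Z_f(D)\leq Cm(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Unshielded}]
We have $D(x,\rho)\subset D(\xi,r)$ and $D(x,3\rho)\subset D(\xi,2r)$. If condition (i) of Definition \ref{D:Shielded} fails, then $\cD(x)\leq CA$ by \eqref{E:Count}.

Suppose that (ii) fails, and put $g(\zeta)=(f'/f)(x+\rho\zeta)$. By \eqref{E:Rep}, $\avg{|g|}{D_3}\leq CN/\rho\leq CN^2$. By Jensen's inequality, $\int_{D_3}\log^+|g|\leq C\log N\leq CA$. Now apply Lemma \ref{L:Rouche} with $a=CA$, $\eta=4\delta$ and $k\leq Cm(x)$.
\end{proof}

\subsection{Proof of Lemma \ref{L:Hall}}
Let $S'\subset S$ and $\Omega=\bigcup_{\xi\in S'}D(\xi,\rho)$. Let $n(S')$ be the number of critical points within $2\rho$ of $S'$. Since $\int_\C\theta_\rho=\pi\rho$,
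\[\#S'\leq\int_\Omega\varphi_\rho*Z_f\leq\int_\Omega\varphi_\rho*Z_{f'}+\frac{\beta N}\rho\int_\C\theta_\rho\leq n(S')+\pi\beta N.\]
This holds for every $S'$, so the defect form of Hall's marriage theorem gives a matching that omits at most $\pi\beta N$ members of $S$. \qed

\section{Proof of Theorems \ref{T:Random} and \ref{T:Surface}}\label{S:Random}
In proving \eqref{E:Upper} we may assume that $N$ is large and that
\[\sqrt{\log N}\leq L\leq\tfrac14\log N.\]
For smaller $L$ the bound is trivial. For larger $L$ it follows, with $c/16$ in place of $c$, because $\cU_r$ decreases in $r$.

Put $r=e^L/N$. We shall take $A$ to be a constant multiple of $\log N$. For large $N$, \eqref{E:Params} then holds and $\log(Nr/A)\geq L/2$. By Theorem \ref{T:Main}, it suffices to show that the expected number of shielded zeros in $\cl D_1$ is at most $KN^{3/4}$. Note that $\delta\geq N^{-1/4}$ and $\delta r^2\geq N^{-2}$.

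\subsection{Independent Zeros}
If $\mu$ is a point mass, then $\cU_r\leq1$. Otherwise write $\mu=\frac q2(\mu_1+\mu_2)+(1-q)\mu_3$, where $q>0$ and $\mu_1,\mu_2$ have disjoint compact supports. There is $d>0$ such that
\[\left|\frac1{z-x_1}-\frac1{z-x_2}\right|\geq2d\qquad(z\in D_2,\ x_i\in\operatorname{supp}\mu_i\setminus\{z\}).\]
Generate each zero as follows. With probability $1-q$ sample it from $\mu_3$. Otherwise sample one point from each of $\mu_1,\mu_2$ and choose between them by a fair coin.

Fix $z\in D_2$ that is not an atom of $\mu$. Given everything except the coins, $\sum_{j\geq2}(z-\xi_j)^{-1}$ is a constant plus a sum of terms $\pm v_j$ with $|v_j|\geq d$. Except with exponentially small probability there are at least $qN/2$ such terms. Either half of them have $|\operatorname{Re}v_j|\geq d/2$, or half have $|\operatorname{Im}v_j|\geq d/2$.

By Erd\H os's lemma \cite{Er}, a random signed sum of $n$ real numbers of modulus at least $1$ lies in a given unit interval with probability at most $Cn^{-1/2}$. Hence
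\[\mathbb P\big(|p_N'/p_N|(z)\leq1\,\big|\,\xi_1\big)\leq KN^{-1/2}.\]
Take $A=\log N$ and integrate over $z\in D(\xi_1,r)$. By Markov's inequality, $\xi_1$ is a shielded zero in $\cl D_1$ with probability at most $KN^{-1/2}/\delta\leq KN^{-1/4}$. This proves \eqref{E:Upper} in case (a).

\subsection{One Random Zero}
Take $A=(3B+4)\log N$. Let $H$ be the event $|\xi_1|\leq N^{B+1}$, which has probability at least $1-1/N$. Fix $z\in D_2$ and condition on $\xi_2,\dots,\xi_N$. The values of $\xi_1$ for which $H$ holds and $|p_N'/p_N|(z)<e^{-A}$ form a set of diameter at most $2e^{-A}(N^{B+1}+2)^2$. The conditional probability of this set is at most $CN^{5B+4}e^{-2A}\leq CN^{-4}$.

A shielded zero in $\cl D_1$ forces $\{z\in D_2:|p_N'/p_N|<e^{-A}\}$ to have area at least $N^{-2}$. By Fubini's theorem and Markov's inequality, such a zero exists with probability at most $1/N+CN^{-2}$. This proves \eqref{E:Upper} in case (b).

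\subsection{Gaussian Sections}
Choose finitely many holomorphic charts $z_i$, each mapping a relatively compact subset of $W$ onto $D_5$, such that the sets $\{|z_i|<\frac12\}$ cover $F$. Let $g(x,y)=\log\operatorname{dist}(x,y)+O(1)$ be the Green function of $\Sigma$. Up to an additive constant,
\[\log|f_N|=\int g(\cdot,y)\,d(Z_{s_N}-Z_{\sigma_N})(y).\]
Since $Z_{\sigma_N}$ does not meet $W$, in each chart the right side is at most $KN$ on $D_4$. Its average over $D_1$ is at least $-KN$. So for a large constant $K_1$ we may apply Theorem \ref{T:Main} in each chart with $K_1N$ and $r/K_1$ in place of $N$ and $r$, and the resulting pairs are within distance $r$ on $\Sigma$.

Fix a chart and a point $z$ of it where $f=f_N(z)$ has nonzero variance, and write $f'=f_N'(z)$. By the Edelman--Kostlan formula \cite[\S2.4]{HKPV}, the expected density of zeros at $z$ is $v/\pi$, where
\[v=\frac{\E|f'|^2\,\E|f|^2-|\E f'\cl f|^2}{(\E|f|^2)^2}.\]
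Gaussian regression gives $f'/f=a+\sqrt v\,\zeta_1/\zeta_2$, with $a$ deterministic and $\zeta_1,\zeta_2$ independent standard complex Gaussians. The density of $\zeta_1/\zeta_2$ is at most $1/\pi$. With $A=(B+4)\log N$ we get, for almost every $z\in D_2$,
\[\mathbb P(|f'/f|<e^{-A})\leq e^{-2A}/v\leq KN^{-4}.\]
As above, a shielded zero exists with probability at most $KN^{-2}$.

It remains to combine the matchings from the different charts. By averaging, choose $s_i\in[\frac12,1]$ so that at most $KrN\leq KN^{1/4}$ zeros lie within $2r$ of the curve $|z_i|=s_i$, and discard those zeros. Assign each remaining zero in $F$ to the first chart in which $|z_i|<s_i$. Zeros assigned to different charts are more than $2r$ apart, so no critical point is used twice. This proves Theorem \ref{T:Surface}. \qed

\subsection{The Lower Bound}
For a small fixed $a>0$, define $\Psi(\zeta)=\zeta+O(\zeta^{-3})$ on $|\zeta|>1$ by
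\[\Psi'(\zeta)=\exp\Big(a\sum_{k\geq1}\zeta^{-4^k}\Big).\]
Then $(|\zeta|^2-1)|\zeta\Psi''/\Psi'|\leq Ca$, and we choose $a$ so that this is at most $\frac15$. By Becker's criterion \cite{Be}, $\Psi$ is univalent and extends to a $\frac32$-quasiconformal homeomorphism of $\C$. Such a map satisfies \cite[\S3.10]{AIM}
\begin{equation}\label{E:QS}
\frac{|\Psi(x)-\Psi(z)|}{|\Psi(y)-\Psi(z)|}\leq C\max(u^{2/3},u^{3/2}),\qquad u=\frac{|x-z|}{|y-z|}.
\end{equation}
Let $\xi_j=\Psi(\zeta_j)$, with the $\zeta_j$ independent and uniform on the unit circle, and let $\mu$ be their law. Its support is a Jordan curve. A dilation, which only affects the constants in \eqref{E:Lower}, puts it in $\cl D_1$. For $w$ inside the curve, $1/(w-\Psi(\zeta))$ is holomorphic in $|\zeta|>1$ and vanishes at infinity, so $G(w)=0$.

Condition on $\zeta_1=e^{i\Theta}$, and put
\[\zeta^*=(1-1/N)\zeta_1,\qquad w=\Psi(\zeta^*),\qquad d=|w-\xi_1|.\]
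For $|\zeta|=1$, \eqref{E:QS} gives $d/|\Psi(\zeta)-w|\leq C(N|\zeta-\zeta^*|)^{-2/3}$. Hence $N\int|w-y|^{-2}d\mu(y)\leq Cd^{-2}$. By the Chebyshev and Markov inequalities, with conditional probability at least $\frac12$ we have
\[\Big|\sum_{j\geq2}\frac1{w-\xi_j}\Big|\leq\frac Cd,\qquad\sum_{j\geq2}\frac1{|w-\xi_j|^2}\leq\frac C{d^2},\qquad\min_{j\geq2}|\zeta_j-\zeta_1|\geq\frac cN.\]
By \eqref{E:QS}, the last inequality gives $|\xi_j-\xi_1|\geq2c_1d$ for $j\geq2$, with $c_1>0$ absolute. So if $|z-\xi_1|\leq c_1d$, then $|w-\xi_j|\leq C|z-\xi_j|$ for $j\geq2$, and
\[\Big|\sum_{j\geq2}\frac1{z-\xi_j}\Big|\leq\frac Cd+Cd\sum_{j\geq2}\frac1{|w-\xi_j|^2}\leq\frac Cd.\]
On this event there is therefore no critical point within $cd$ of $\xi_1$.

Let $n=\lfloor\log_4N\rfloor$ and $S=\sum_{k=1}^n\cos(4^k\Theta)$. Put $\zeta'=(1+1/N)\zeta_1$. Then $\log|\Psi'(\zeta')|=aS+O(1)$. By \eqref{E:QS} and Koebe's one-quarter theorem,
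\[d\geq c|\Psi(\zeta')-\xi_1|\geq\frac cN|\Psi'(\zeta')|\geq\frac cNe^{aS}.\]
So the left side of \eqref{E:Lower} is at least $\frac12N\,\mathbb P(aS\geq L+C)$.

To estimate this probability, let $\sqrt{2n}\leq s\leq n/4$, put $b=4s/n$, and form the Riesz product $R=\prod_{k=1}^n(1+b\cos4^k\Theta)$. A relation $\sum e_k4^k=0$ with integers $|e_k|\leq3$ forces every $e_k=0$. So the following moments can be computed as if the angles $4^k\Theta$ were independent:
\[\E R=1,\qquad\E[RS]=2s,\qquad\E[R(S-2s)^2]\leq n,\qquad\E R^2=(1+b^2/2)^n\leq e^{8s^2/n}.\]
Chebyshev's inequality gives $\E[R\,1_{S\geq s}]\geq\frac12$. The Cauchy--Schwarz inequality then gives $\mathbb P(S\geq s)\geq\frac14e^{-8s^2/n}$. Taking $s=\max(\sqrt{2n},(L+C)/a)$ proves \eqref{E:Lower}, and completes the proof of Theorem \ref{T:Random}. \qed

\section{Appendix: Kernel Estimates}\label{S:Appendix}
We prove Lemma \ref{L:Kernel}. We have $G_r=k_r*\mu$, where $k_0(z)=1/z$ and, since $\varphi$ is radial,
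\[k_r(z)=\frac1z\int_{D_{|z|}}\varphi_r.\]
For $r>0$ this kernel is smooth. It equals $1/z$ for $|z|\geq r$ and satisfies
\[|k_r(z)|\leq|z|^{-1},\qquad|\nabla^jk_r(z)|\leq C(r+|z|)^{-1-j}\quad(j=0,1,2).\]
These bounds, with $\dbar k_r=\pi\varphi_r$ and $r|\nabla\theta_r|\leq3\theta_r$, give (iii).

Next we claim (ii), together with
\begin{equation}\label{E:Taylor}
|G_s(z)-\ell_{x,r}(z)|+r|\partial G_s(z)-\partial G_r(x)|+\theta_s(z)\leq C\theta_r(x)
\end{equation}
for $|z-x|\leq20r$ and $r/2\leq s\leq2r$. By the triangle inequality it suffices to treat $\mu=\delta_y$. If $|x-y|\geq30r$, then all the kernels involved equal $1/(\cdot-y)$, and both claims follow from Taylor's formula. If $|x-y|<30r$, then $\theta_r(x)\asymp1/r$. In that case every term of \eqref{E:Taylor} is $O(1/r)$, and so is the average of $|k_s(\cdot-y)|$ over $D(x,10r)$, for every $s\geq0$.

By \eqref{E:Taylor}, the quantities $\w_s(z)$, $|G_s(z)-G_r(x)|$ and $|M_s(z)-M_r(x)|$ are all at most $C\w_r(x)$. In particular $M_s(z)\leq CM_r(x)$. If $|z-x|\leq10r$, then $|z-x|\leq20s$, so we may exchange the roles of $(x,r)$ and $(z,s)$. This gives (i).

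For (iv), let $j\geq0$ be the least integer with $2^jr\geq|x-y|$. Repeated use of (i) gives
\[M_r(y)\leq C^jM_{2^jr}(y)\leq C^{j+1}M_{2^jr}(x)\leq C^{2j+1}M_r(x).\]
This completes the proof. \qed

\end{document}
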